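\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The Hall--Roseblade theorem for skew polynomial rings]
{The Hall--Roseblade theorem for skew polynomial rings, and finite orbits of
birational groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
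We show that if $\alpha$ is any automorphism of a finitely generated commutative
ring $R$, then all simple modules over $R[\theta;\alpha]$ are finite and all
finitely generated modules are residually finite. The analogue over an algebraic
extension of $\F_p$ holds as well, and answers over these fields two questions of
Brown, Carvalho and Matczuk. We extend this to actions of nilpotent groups in
dimension at most $3$ and of polycyclic groups in dimension at most $2$, by
proving that over $\bar\F_p$ such groups of birational maps have a finite orbit
in every dense open set.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\Lambda$ is either $\Z$ or an algebraic extension of $\F_p$. A module
is called {\em $\Lambda$-finite} if it has finite length over $\Lambda$, that is if
it is finite, respectively finite dimensional. Hall proved in \cite{Hal59} that for
a finitely generated nilpotent group $G$, simple $\Lambda G$-modules are
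$\Lambda$-finite and finitely generated ones are residually $\Lambda$-finite. For
polycyclic-by-finite groups, the first property is due to Roseblade \cite{Ros73},
and the second one to Jategaonkar \cite{Jat74} and Roseblade \cite{Ros76}. The basic
example $G=\Z^n\rtimes\Z$ has group ring $R[\theta^{\pm1};\alpha]$, where $R$ is a
Laurent polynomial ring, $\alpha$ is a monomial automorphism, and
$\theta r=\alpha(r)\theta$.

Brown, Carvalho and Matczuk asked in \cite[\S1.2]{BCM19} for which automorphisms
$\alpha$ of a finitely generated commutative algebra $R$ over a field all simple
$R[\theta;\alpha]$-modules are finite dimensional. Over uncountable fields they
showed this to be equivalent to property $(\diamond)$, which says that finitely
generated essential extensions of simple modules are Artinian. They asked whether
the equivalence persists over countable fields, and treated linear automorphisms of
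polynomial rings. Over algebraic extensions of $\F_p$, both questions are answered
by our first result: no condition on $\alpha$ is needed.

\begin{thm}\label{thm:ore}
Let $R$ be a finitely generated commutative $\Lambda$-algebra, let $\alpha$ be a
$\Lambda$-automorphism of $R$, and let $S$ be $R[\theta;\alpha]$ or
$R[\theta^{\pm1};\alpha]$. Then every simple $S$-module is $\Lambda$-finite, and so
is every finitely generated essential extension of it. Every finitely generated
$S$-module is residually $\Lambda$-finite.
\end{thm}

The statement is false over every other field (Remark~\ref{rmk:sharp}). We can also
allow several automorphisms. Call a pair $(G,d)$, consisting of a
polycyclic-by-finite group and an integer, {\em admissible} if one of the following
holds:
\begin{enumerate}
\item[(a)] $G$ is virtually cyclic;
\item[(b)] $G$ is virtually nilpotent and $d\le 3$;
\item[(c)] $d\le 2$.
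\end{enumerate}
Admissibility is preserved when $G$ is replaced by a subquotient and $d$ by a
smaller integer.

\begin{thm}\label{thm:skew}
Let a polycyclic-by-finite group $G$ act on a finitely generated commutative
$\Lambda$-algebra $R$, with image $\bar G\subset\Aut_\Lambda(R)$. Assume that
$\dim R/\ell R\le d$ for all primes $\ell$, and that $(\bar G,d)$ is admissible.
Then the conclusions of Theorem~\ref{thm:ore} hold for the skew group ring
$S=R\rtimes G$.
\end{thm}

Both theorems come from a statement in algebraic dynamics.

\begin{thm}\label{thm:orbit}
Let $X$ be a variety of dimension $d$ over $\bar\F_p$, and let $G\subset\Bir(X)$ be
a subgroup such that $(G,d)$ is admissible. Then every dense open subset of $X$
contains a non-empty finite set $\Omega$ of closed points, such that each $g\in G$
is a local isomorphism at each point of $\Omega$, and $g(\Omega)=\Omega$.
\end{thm}

For instance, finitely many commuting birational maps of a threefold over
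$\bar\F_p$ have a Zariski dense set of common periodic points. If $G$ acts by
automorphisms, all orbits of closed points are finite, and the content of the
theorem is that one of them misses a given hypersurface.

Our main tool is Hrushovski's theorem on the intersection of a correspondence with
the graph of Frobenius (\cite{Hru04}, \cite{Var18}). Case (a) of
Theorem~\ref{thm:orbit} is a well known consequence of it: see \cite{Fak03},
\cite{Ame11}, \cite[Prop.~7.2]{Xie24}, and \cite{BS05}, where periodic points over
finite fields are used to prove the residual finiteness of mapping tori. Thus
Theorem~\ref{thm:ore} rests on combining that case with Hall's generic freeness
argument. That simple modules are governed by orbits missing a hypersurface is
already visible in \cite{Ros73} and in the primitivity criteria of \cite{Jor93} and
\cite{LM96}.

Cases (b) and (c) require more, since one can impose the equation
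$h(x)=\mathrm{Frobenius}(x)$ for one element $h\in G$ only. We take $h$ central, so
that $G$ preserves the finite set of solutions wherever it is defined. The solutions
at which a generator of $G$ is not defined lie on finitely many $h$-periodic
subvarieties, and we prove that the $G$-translates of those are not dense, unless
$G$ preserves a fibration (Proposition~\ref{prop:key}). This is where $d\le3$ is
used. We do not know whether Theorem~\ref{thm:orbit} holds for all
polycyclic-by-finite groups in all dimensions.

\section{Some facts on birational maps over $\bar\F_p$}

Set $k=\bar\F_p$. A variety is an integral separated $k$-scheme of finite type.
Points are not assumed to be closed, and the dimension of a point is the dimension
of its closure. We say that $g\in\Bir(X)$ is {\em biregular} at $x$ if it restricts
to an open immersion on a neighbourhood of $x$. Such points form a dense open subset
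$\Iso(g)$. If $g$ is biregular at $x$, then $g^{-1}$ is biregular at $g(x)$, and if
$g'$ is biregular at $g(x)$, then $g'g$ is biregular at $x$. If $g$ and $h$ commute,
then writing $h=ghg^{-1}$ gives
\begin{equation}\label{eq:commute}
x\in\Iso(h),\quad x,\,h(x)\in\Iso(g)\quad\Longrightarrow\quad
g(x)\in\Iso(h),\quad h(g(x))=g(h(x)).
\end{equation}

Once a model of $X$ over $\F_q$ is chosen, $\Phi:X\to X$ denotes the $k$-linear
$q$-Frobenius. It acts on $X(k)$ as a generator of the Galois group. In particular,
if $g$ is defined over $\F_q$, then $\Phi$ permutes $\Iso(g)(k)$ and commutes with
$g$. We use Hrushovski's theorem in the following form, which is
\cite[Thm.~0.1]{Var18} for the correspondence $(\mathrm{id},h):V\to X\times X$; see
also \cite[Thm.~1.1]{Hru04}.

\begin{thm}[Hrushovski]\label{thm:hru}
Let $X$ be a variety defined over $\F_q$, let $V\subset X$ be a dense open subset,
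and let $h:V\to X$ be a dominant morphism. Then there are $n\ge1$ and $x\in V(k)$
with $h(x)=\Phi^n(x)$.
\end{thm}

\begin{lemma}\label{lem:curve}
If $L/k$ is a finitely generated field extension of transcendence degree $\le 1$,
then every finitely generated subgroup of $\Aut(L/k)$ is finite.
\end{lemma}
\begin{proof}
We may assume that $L$ is the function field of a smooth projective curve. The curve
and the generators are defined over a finite field, and the automorphism group
scheme of the curve is of finite type.
\end{proof}

The next lemma is a version of Cantat's theorem on invariant hypersurfaces
(\cite{Can10}, \cite[Thm.~8.1]{BMT22}). Over a finite field the proof is short.

\begin{lemma}\label{lem:hyp}
Let $X$ be a normal affine variety and $h\in\Bir(X)$, both defined over $\F_q$.
Assume that there are infinitely many prime divisors $D_j\subset X$, all defined
over $\F_q$, such that $h$ is biregular at the generic point of $D_j$ and fixes it.
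Then $k(X)^h\neq k$.
\end{lemma}
\begin{proof}
Let $V_0\subset X_0$ be the models over $\F_q$ of $\Iso(h)\subset X$. The divisor
class group of $X_0$ and the group $\sO(V_0)^\times$ are finitely generated
(\cite[Ch.~2, \S7]{Lan83}, \cite{Kah06}). Let $\Gamma\subset\F_q(X_0)^\times$ be the
group of functions whose divisor on $X_0$ is a combination of the $D_j$. It has
infinite rank, because the class group is finitely generated. The pull-back of $D_j$
by the open immersion $h:V_0\to X_0$ is $D_j\cap V_0$. So $f\mapsto h^*f/f$ is a
homomorphism $\Gamma\to\sO(V_0)^\times$. Its kernel contains an element of infinite
order, and such an element is not constant.
\end{proof}

\begin{defn}
Let $G$ be a finitely generated group with a homomorphism $G\to\Bir(X)$. A
{\em regular $G$-set} is a non-empty finite set $\Omega$ of points of $X$ such that
$\Omega\subset\Iso(g)$ and $g(\Omega)\subset\Omega$ for all $g\in G$. We say that
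$(X,G)$ is {\em good} if every dense open subset of $X$ contains a regular $G$-set
of closed points.
\end{defn}

It is enough to check the conditions on $\Omega$ for $g$ in a symmetric generating
set, and they imply $g(\Omega)=\Omega$. Goodness depends only on the image of $G$ in
$\Bir(X)$, and Theorem~\ref{thm:orbit} says that $(X,G)$ is good. A regular $G$-set
of an open subvariety of $X$ is a regular $G$-set of $X$.

\begin{lemma}\label{lem:sub}
Let $U\subset X$ be open, and let $Y\subset X$ be a closed subvariety with generic
point $\xi$. Assume that every $g\in G$ is biregular at $\xi$, with $g(\xi)\in U$,
and that $\xi$ is fixed by a subgroup $H$ of finite index. If $(Y,H)$ is good, then
$U$ contains a regular $G$-set of closed points. In particular, if $(X,H)$ is good
for some $H$ of finite index, then so is $(X,G)$.
\end{lemma}
\begin{proof}
Write $G=\bigsqcup t_iH$, and let $\Sigma$ be a finite symmetric generating set of
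$H$. Let $U'$ be the set of $y\in Y$ such that all $s\in\Sigma$ and all $t_i$,
regarded as maps of $X$, are biregular at $y$, and $t_i(y)\in U$ for all $i$. It is
open in $Y$ and contains $\xi$. Let $\Omega'\subset U'$ be a regular $H$-set of
closed points of $Y$. By the choice of $U'$, it is also a regular $H$-set of $X$.
Set $\Omega=\bigcup t_i(\Omega')\subset U$. Given $g\in G$ and $i$, write
$g=t_j\gamma t_i^{-1}$ with $\gamma\in H$. This shows that $g$ is biregular at the
points of $t_i(\Omega')$ and sends them to $t_j(\Omega')$. For the last assertion,
take $Y=X$.
\end{proof}

\begin{lemma}\label{lem:fib}
Let $(X,G)$ be as in Theorem~\ref{thm:orbit}, and assume that the theorem holds in
dimension $<d$. If $k(X)$ has a $G$-stable subfield $L\supset k$ with
$0<\mathrm{trdeg}_kL<d$, then $(X,G)$ is good.
\end{lemma}
\begin{proof}
Let $B$ be a variety with function field $L$. We may replace $X$ by a dense open
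subset of the given open set, and thus assume that $\pi:X\to B$ is a morphism. It is
then enough to find one regular $G$-set of closed points in $X$. Let $\Sigma$ be a
finite symmetric generating set of $G$, and set $V=\bigcap_{s\in\Sigma}\Iso(s)$ and
$r=d-\dim B$. Over a dense open subset $B'\subset B$, the fibres of $\pi$ are
non-empty of pure dimension $r$, and the fibres of $X\setminus V$ have dimension
$<r$. By assumption, $B'$ contains a regular $G$-set $\Omega_B$ of closed points.

Let $\Xi$ be the finite set of generic points of the fibres of $\pi$ over
$\Omega_B$. Then $\Xi\subset V$. For $\xi\in\Xi$ and $s\in\Sigma$, the maps
$\pi\circ s$ and $s\circ\pi$ are both defined at $\xi$, so they agree there. Thus
$s(\xi)$ is a point of dimension $r$ lying over $\Omega_B$, that is $s(\xi)\in\Xi$.
So $\Xi$ is a regular $G$-set. As $r<d$, Lemma~\ref{lem:sub} applies to the closure
of a point of $\Xi$ and to its stabilizer.
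\end{proof}

\section{Reduction to Theorem~\ref{thm:orbit}}

In this section we assume Theorem~\ref{thm:orbit} and deduce
Theorems~\ref{thm:ore} and~\ref{thm:skew}. The rings $R\rtimes G$ and
$R[\theta;\alpha]$ are Noetherian whenever $R$ is Noetherian and $G$ is
polycyclic-by-finite. Their opposite rings are of the same form, so we consider only
left modules. Let $R$ and $G$ be as in Theorem~\ref{thm:skew}.

\begin{lemma}\label{lem:max}
The following properties hold.
\begin{enumerate}
\item[(i)] Every maximal ideal $\fm$ of $R$ has a finite $G$-orbit, and $R/\fm$ is
$\Lambda$-finite.
\item[(ii)] If $R$ is a domain and $0\ne a\in R$, there is a maximal ideal $\fm$
such that $g(a)\notin\fm$ for all $g\in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By the Nullstellensatz, $R/\fm$ is a $\Lambda$-finite field, algebraic over a
finite field. Let $r_1,\dots,r_m$ generate the $\Lambda$-algebra $R$. For $s$ in a
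finite symmetric generating set of $G$, write the $s(r_i)$ as polynomials in the
$r_j$. The subring $R_0$ generated by the $r_i$ and by the coefficients of these
polynomials is $G$-stable. Its image under $\varphi:R\to R/\fm$ is a finite field.
So the $\varphi(g(r_i))$ take only finitely many values, and there are only finitely
many homomorphisms $\varphi\circ g$.

(ii) We choose $p$ so that $R_k=R\otimes_\Lambda k$ is non-zero and $a$ is not a
zero divisor in it. If $R$ has positive characteristic, this holds by flatness for
$p=\mathrm{char}\,R$. Otherwise $\Lambda=\Z$, the modules $R[1/N]$ and
$(R/aR)[1/N]$ are free over $\Z[1/N]$ for some $N\geq 1$, and any $p\nmid N$ will
do. Let $X$ be an irreducible component of $\Spec R_k$, with its reduced structure.
It has dimension $\le d$. Let $H$ be its stabilizer, and write
$G=\bigsqcup Ht_i$. The function $b=\prod t_i(a)$ is not a zero divisor in $R_k$,
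so it is non-zero on $X$. By Theorem~\ref{thm:orbit}, there is a point $x\in X(k)$
such that $b$ does not vanish on the $H$-orbit of $x$. Take for $\fm$ the kernel of
the evaluation $R\to k$ at $x$. It is maximal, as all subrings of $k$ are fields.
\end{proof}

The following lemma goes back to Hall (\cite{Hal59}, see also \cite{Ros73}).

\begin{lemma}\label{lem:free}
Assume that $R$ is a domain, and let $M$ be a finitely generated
$R\rtimes G$-module. There is $0\neq a\in R$ such that $M_\fm$ is free over $R_\fm$
for every maximal ideal $\fm$ which contains no $g(a)$, $g\in G$.
\end{lemma}
\begin{proof}
We claim that there are a finite set $\sP$ of prime ideals and a well-ordered
continuous chain of $R$-submodules from $0$ to $M$, whose successive quotients are
of the form $R/g(P)$, with $g\in G$ and $P\in\sP$. Granting this, choose $a\ne0$
lying in all the non-zero members of $\sP$. After localizing at $\fm$, each
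successive quotient is $0$ or $R_\fm$, so $M_\fm$ is free.

We prove the claim by induction on the Hirsch length. It is standard for $G=1$, and
we may replace $G$ by a subgroup of finite index. So we may assume that $G$ has a
normal subgroup $H$ for which the claim holds, with $G/H$ infinite cyclic, generated
by the class of $t$. Let $M_0$ be a finitely generated $R\rtimes H$-submodule with
$M=\sum_{l\in\Z}t^lM_0$. Adding the summands in the order $l=0,1,-1,2,-2,\dots$
yields a filtration of $M$ with quotients $t^lM_0/t^lN$, where $N$ is one of the
modules
\[N_j^{\pm}=M_0\cap\sum_{i=1}^jt^{\pm i}M_0,\qquad j\ge0.\]
These form two ascending chains in the Noetherian module $M_0$, so there are only
finitely many of them. It remains to apply the claim for $H$ to each $M_0/N$, and to
translate the resulting chains by $t^l$.
\end{proof}

\begin{lemma}\label{lem:ann}
Every simple $R\rtimes G$-module $V$ is killed by a $G$-stable ideal $I\subset R$
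such that $R/I$ is $\Lambda$-finite.
\end{lemma}
\begin{proof}
Let $Q$ be maximal among the annihilators in $R$ of non-zero elements of $V$. It is
prime, and $N=\{v\in V: Qv=0\}$ is a non-zero torsion-free module over $\bar R=R/Q$.
Let $H$ be the stabilizer of $Q$. As $V$ is simple, $V=\sum_{g\in G/H}gN$. The only
associated prime of $gN$ is $g(Q)$, so the sum is direct. A non-zero
$\bar R\rtimes H$-submodule $N'\subset N$ satisfies $\bigoplus gN'=V$ as well. Hence
$N$ is a simple $\bar R\rtimes H$-module.

The pair $(\bar R,H)$ again satisfies the hypotheses of Theorem~\ref{thm:skew}. By
Lemma~\ref{lem:free} and Lemma~\ref{lem:max}~(ii), there is a maximal ideal $\fm$ of
$\bar R$ such that $N_\fm$ is free. It is non-zero since $N$ is torsion-free, so
$\fm N\ne N$. Set $J=\bigcap_{\gamma\in H}\gamma(\fm)$. Then $JN$ is a proper
submodule of $N$, so $JN=0$, and therefore $J=0$. By Lemma~\ref{lem:max}~(i) the
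intersection defining $J$ is finite. As $\bar R$ is a domain, this forces $\fm=0$.
So $Q$ is maximal, and by Lemma~\ref{lem:max}~(i) we can take
$I=\bigcap_{g\in G}g(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
Let $M$ be a finitely generated $S$-module with an essential simple submodule $V$;
we allow $M=V$. Let $I$ be as in Lemma~\ref{lem:ann}. The ring
$(\bigoplus_nI^n)\rtimes G$ is Noetherian, and $\bigoplus_nI^nM$ is a finitely
generated module over it. So the submodule $\bigoplus_n(I^nM\cap V)$ is finitely
generated, and $I^nM\cap V\subset IV=0$ for large $n$. As $I^nM$ is an
$S$-submodule and $V$ is essential, $I^nM=0$.

Let $r_1,\dots,r_m\in R$ generate $R/I^n$ as a $\Lambda$-module. Then
$S/I^nS=\sum_j\Lambda G\,r_j$, so $M$ is finitely generated over $\Lambda G$. By
\cite{Ros73}, \cite{Jat74} and \cite{Ros76}, it is residually $\Lambda$-finite as a
$\Lambda G$-module. Choose a $\Lambda G$-submodule $M'$ not containing $V$, with
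$M/M'$ $\Lambda$-finite. Then
\[M''=\{x\in M: Sx\subset M'\}=\{x\in M: r_jx\in M'\text{ for all }j\}\]
is an $S$-submodule not containing $V$, so $M''=0$. Thus $M$ embeds
$\Lambda$-linearly into $(M/M')^m$, and is $\Lambda$-finite.

Finally, let $x$ be a non-zero element of any finitely generated $S$-module. Divide
by a submodule which is maximal among those not containing $x$. In the quotient, $x$
generates an essential simple submodule. So the quotient is $\Lambda$-finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ore}]
The ring $R[\theta^{\pm1};\alpha]=R\rtimes\Z$ is covered by case (a) of
Theorem~\ref{thm:skew}. Let $V$ be a simple $R[\theta;\alpha]$-module. The kernel
and the image of $\theta$ on $V$ are submodules. So either $\theta$ is bijective and
$V$ is a simple $R[\theta^{\pm1};\alpha]$-module, or $\theta V=0$ and $V$ is a
simple $R$-module. By Lemma~\ref{lem:ann}, respectively Lemma~\ref{lem:max}~(i), $V$
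is killed by an ideal $I=\alpha(I)$ with $R/I$ $\Lambda$-finite. The preceding proof
now applies, with $(\bigoplus_nI^n)[\theta;\alpha]$ in place of
$(\bigoplus_nI^n)\rtimes G$ and $\Lambda[\theta]$ in place of $\Lambda G$. Indeed,
finitely generated $\Lambda[\theta]$-modules are residually $\Lambda$-finite, by
Krull's intersection theorem and the Nullstellensatz.
\end{proof}

\begin{rmk}\label{rmk:sharp}
A field $F$ which is not algebraic over a finite field contains an element $c\ne0$
of infinite multiplicative order. Let $R=F[x^{\pm1}]$ and $\alpha(x)=cx$. The only
$\alpha$-stable ideals are $0$ and $R$. So $R$, on which $\theta$ acts as $\alpha$,
is an infinite dimensional simple module over $R[\theta;\alpha]$ and over
$R[\theta^{\pm1};\alpha]$.
\end{rmk}

\section{Proof of Theorem~\ref{thm:orbit} in the virtually cyclic case}
\label{sec:cyclic}

We recall the standard argument for case (a). By Lemma~\ref{lem:sub}, we may assume
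that $G$ is generated by one element $h$. Let $U$ be a dense open subset, and choose
$\F_q$ over which $X$, $U$ and $h$ are defined. Theorem~\ref{thm:hru} provides a
closed point $x\in U\cap\Iso(h)$ with $h(x)=\Phi^n(x)$. The finite set
$\Omega=\{\Phi^{nj}(x): j\ge0\}$ is contained in $U\cap\Iso(h)$, and $h$ acts on it
as the permutation $\Phi^n$. So $\Omega$ is a regular $G$-set.

This is the only case of Theorem~\ref{thm:orbit} which is needed for
Theorem~\ref{thm:ore}.

\section{Proof of Theorem~\ref{thm:orbit} in the remaining cases}

We first treat groups with a central element whose iterates have no invariant
function.

\begin{prop}\label{prop:key}
Let $X$ be a variety of dimension $d$ with $1\le d\le3$, and let $G\subset\Bir(X)$
be finitely generated. Assume that the centre of $G$ contains an element $h$ such
that $k(X)^{h^n}=k$ for all $n\ge1$. Then $(X,G)$ is good.
\end{prop}
\begin{proof}
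We replace $X$ by a normal affine dense open subset of the given open set. It is
then enough to find one regular $G$-set of closed points. Let $\Sigma$ be a finite
symmetric generating set of $G$, and set $V=\bigcap_{s\in\Sigma}\Iso(s)$. Choose
$\F_q$ over which $X$ and $\Sigma$, and hence $V$ and all elements of $G$, are
defined. For $n\ge1$, set
\[T_n=\{x\in\Iso(h)(k): h(x)=\Phi^n(x)\}.\]
The differential of $h$ is injective on $\Iso(h)$ and the differential of $\Phi$ is
zero. So the subscheme of $\Iso(h)$ defined by $h=\Phi^n$ has zero tangent spaces,
and $T_n$ is finite. If $x\in T_n\cap V$, then $h(x)=\Phi^n(x)\in V$. So for
$s\in\Sigma$, \eqref{eq:commute} shows that $h$ is biregular at $s(x)$, and that
$h(s(x))=s(\Phi^n(x))=\Phi^n(s(x))$. That is,
\begin{equation}\label{eq:stable}
s(T_n\cap V)\subset T_n\qquad\text{for all } s\in\Sigma .
\end{equation}

We collect the solutions to which \eqref{eq:stable} does not apply, for all $n$ at
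once. Set
\[E=\bigcup_{n\ge1}(T_n\setminus V),\]
and let $W\subset X\setminus V$ be the Zariski closure of $E$. Let
$\eta_1,\dots,\eta_m$ be the generic points of $W$, with $m=0$ if $E$ is empty. On
$T_n\setminus V$, the map $h$ coincides with $\Phi^n$, which permutes this set. So
the isomorphism $h:\Iso(h)\to\Iso(h^{-1})$ maps $E$ onto $E$, and therefore maps
$W\cap\Iso(h)$ onto $W\cap\Iso(h^{-1})$. Both of these open subsets of $W$ contain
$E$, hence all the $\eta_i$. It follows that $h$ is biregular at the $\eta_i$ and
permutes them. Choose $N\ge1$ such that $h^N$ fixes each $\eta_i$, and set
\[O_i=\{g(\eta_i): g\in G,\ \eta_i\in\Iso(g)\}.\]
By \eqref{eq:commute}, $h^N$ is biregular at every point $\xi=g(\eta_i)$ of $O_i$
and fixes it. Moreover $g$ identifies the actions of $h^N$ on the residue fields
$k(\eta_i)$ and $k(\xi)$. If $\F_{q'}\supset\F_q$ is a field of definition of the
closure of $\eta_i$, then it is one for the closure of every point of $O_i$.

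\medskip

We claim that no $O_i$ is dense in $X$. As $d\le3$, the dimension of $\eta_i$ is
$0$, $1$ or $d-1$.
\begin{enumerate}
\item[1)] If it is $0$, then $O_i$ is contained in the finite set $X(\F_{q'})$.
\item[2)] If it is $1$, then by Lemma~\ref{lem:curve} some power $h^{Ne}$, $e\ge1$,
acts trivially on $k(\eta_i)$. The same power then acts trivially on $k(\xi)$ for
all $\xi\in O_i$. So $O_i$ lies in the closed subscheme of $\Iso(h^{Ne})$ on which
$h^{Ne}$ is the identity. This subscheme is not dense, since $h^{Ne}\ne1$.
\item[3)] If it is $d-1$, then $O_i$ is finite by Lemma~\ref{lem:hyp}, applied to
$h^N$ over $\F_{q'}$.
\end{enumerate}
This proves the claim. So the closure $Z$ of $O_1\cup\dots\cup O_m$ is a proper
subset of $X$. By Theorem~\ref{thm:hru}, applied to $\Iso(h)\setminus Z$, there are
$n\ge1$ and $x\in T_n\setminus Z$.

\medskip

We now show, by induction on the word length of $g\in G$, that $g$ is biregular at
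$x$ and $g(x)\in T_n$. This is clear for $g=1$. Assume it for $g$, and set
$y=g(x)$. If $y\notin V$, then $y\in E$, so $y$ lies in the closure of some
$\eta_i$. The map $g^{-1}$ is biregular at $y$, hence at $\eta_i$, and
$x=g^{-1}(y)$ lies in the closure of $g^{-1}(\eta_i)\in O_i$. This contradicts
$x\notin Z$. So $y\in T_n\cap V$. By \eqref{eq:stable}, for each $s\in\Sigma$ the
map $sg$ is biregular at $x$ and $sg(x)\in T_n$.

Thus $\Omega=\{g(x): g\in G\}$ is contained in the finite set $T_n$. Any $g'\in G$
is biregular at $g(x)$, because $g'=(g'g)g^{-1}$, and sends it to $(g'g)(x)$. So
$\Omega$ is a regular $G$-set.
\end{proof}

We prove Theorem~\ref{thm:orbit} by induction on $d$. Set $K=k(X)$. By
Section~\ref{sec:cyclic} and Lemma~\ref{lem:curve}, we may assume that $G$ is
infinite and $d\ge2$. By Lemma~\ref{lem:sub}, we are free to replace $G$ by a
subgroup of finite index. Note that the fixed field of an infinite subgroup of $G$
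has transcendence degree $<d$, since a finite field extension has only finitely many
automorphisms. If this fixed field is not $k$, its transcendence degree is positive.

\medskip

{\it Case} (b). We may assume that $G$ is torsion-free and nilpotent. Let $h\neq1$
be central. If $K^{h^n}\ne k$ for some $n\ge1$, then Lemma~\ref{lem:fib} applies to
the $G$-stable field $K^{h^n}$. Otherwise Proposition~\ref{prop:key} applies.

\medskip

{\it Case} (c). Now $d=2$. Being infinite and polycyclic-by-finite, $G$ has a free
abelian normal subgroup $A\ne1$ of finite rank. Suppose first that $K^h\ne k$ for
some $1\neq h\in A$. Then $K^h$ is $A$-stable of transcendence degree $1$. By
Lemma~\ref{lem:curve}, the subgroup $A^e$ of $e$-th powers acts trivially on it, for
some $e\ge1$. As $A^e$ is infinite and normal in $G$, Lemma~\ref{lem:fib} applies to
its fixed field.

So assume that $K^h=k$ for all $1\ne h\in A$. We use the classification of
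birational maps of surfaces, due to Gizatullin, Cantat and Diller--Favre; see
\cite{DF01}, and \cite[\S4]{BC16} for an arbitrary algebraically closed field. The
group $\Bir(X)$ acts by isometries on the hyperbolic space attached to the
Picard--Manin space, and each element $h$ satisfies one of the following:
\begin{enumerate}
\item[1)] a power of $h$ is birationally conjugate to an element of $\Aut^0(X')$,
for a projective surface $X'$;
\item[2)] $h$ preserves a rational fibration onto a curve;
\item[3)] $h$ acts as a loxodromic isometry.
\end{enumerate}
In case 1), $h$ has finite order, as the $k$-points of an algebraic group form a
torsion group. In case 2), a power of $h$ fixes a non-constant function, by
Lemma~\ref{lem:curve}. Hence all elements $h\ne1$ of $A$ are loxodromic. They
commute, so they have a common axis, and the signed translation length along it is
an injective homomorphism $\tau:A\to\mathbb R$. Since $A$ is normal, $G$ preserves
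this axis. Let $G^+\supset A$ be the subgroup of index $\le2$ which preserves its
orientation. For $g\in G^+$ and $h\in A$ one has $\tau(ghg^{-1})=\tau(h)$, so $A$ is
central in $G^+$. Proposition~\ref{prop:key} applies to $G^+$, and the proof of
Theorem~\ref{thm:orbit} is complete. \qed

\begin{rmk}
Theorem~\ref{thm:orbit} does not hold for all finitely generated groups, already for
$d=2$. Let $\mathrm{SL}_2(\Z)$ act on $\mathbb G_m^2$ by monomial automorphisms. The
two coordinates of a $k$-point are powers of a single root of unity. So by the
Euclidean algorithm, every orbit of closed points meets the curve
$\mathbb G_m\times\{1\}$.
\end{rmk}

\begin{thebibliography}{BCM19}

\bibitem[Ame11]{Ame11} E.~Amerik, {\it Existence of non-preperiodic algebraic points
for a rational self-map of infinite order}, Math. Res. Lett. {\bf 18} (2011).

\bibitem[BMT22]{BMT22} J.~Bell, R.~Moosa, A.~Topaz, {\it Invariant hypersurfaces},
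J. Inst. Math. Jussieu {\bf 21} (2022); arXiv:1812.08346.

\bibitem[BC16]{BC16} J.~Blanc, S.~Cantat, {\it Dynamical degrees of birational
transformations of projective surfaces}, J. Amer. Math. Soc. {\bf 29} (2016).

\bibitem[BS05]{BS05} A.~Borisov, M.~Sapir, {\it Polynomial maps over finite fields
and residual finiteness of mapping tori of group endomorphisms}, Invent. Math.
{\bf 160} (2005).

\bibitem[BCM19]{BCM19} K.~Brown, P.~Carvalho, J.~Matczuk, {\it Simple modules and
their essential extensions for skew polynomial rings}, Math. Z. {\bf 291} (2019);
cited after arXiv:1705.06596.

\bibitem[Can10]{Can10} S.~Cantat, {\it Invariant hypersurfaces in holomorphic
dynamics}, Math. Res. Lett. {\bf 17} (2010).

\bibitem[DF01]{DF01} J.~Diller, C.~Favre, {\it Dynamics of bimeromorphic maps of
surfaces}, Amer. J. Math. {\bf 123} (2001).

\bibitem[Fak03]{Fak03} N.~Fakhruddin, {\it Questions on self maps of algebraic
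varieties}, J. Ramanujan Math. Soc. {\bf 18} (2003).

\bibitem[Hal59]{Hal59} P.~Hall, {\it On the finiteness of certain soluble groups},
Proc. London Math. Soc. (3) {\bf 9} (1959).

\bibitem[Hru04]{Hru04} E.~Hrushovski, {\it The elementary theory of the Frobenius
automorphisms}, arXiv:math/0406514.

\bibitem[Jat74]{Jat74} A.~V.~Jategaonkar, {\it Integral group rings of
polycyclic-by-finite groups}, J. Pure Appl. Algebra {\bf 4} (1974).

\bibitem[Jor93]{Jor93} D.~A.~Jordan, {\it Primitivity in skew Laurent polynomial
rings and related rings}, Math. Z. {\bf 213} (1993).

\bibitem[Kah06]{Kah06} B.~Kahn, {\it Sur le groupe des classes d'un sch\'ema
arithm\'etique}, Bull. Soc. Math. France {\bf 134} (2006).

\bibitem[Lan83]{Lan83} S.~Lang, {\it Fundamentals of Diophantine geometry},
Springer, 1983.

\bibitem[LM96]{LM96} A.~Leroy, J.~Matczuk, {\it Primitivity of skew polynomial and
skew Laurent polynomial rings}, Comm. Algebra {\bf 24} (1996).

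\bibitem[Ros73]{Ros73} J.~E.~Roseblade, {\it Group rings of polycyclic groups},
J. Pure Appl. Algebra {\bf 3} (1973).

\bibitem[Ros76]{Ros76} J.~E.~Roseblade, {\it Applications of the Artin--Rees lemma
to group rings}, Symposia Math. {\bf 17} (1976).

\bibitem[Var18]{Var18} Y.~Varshavsky, {\it Intersection of a correspondence with a
graph of Frobenius}, J. Algebraic Geom. {\bf 27} (2018).

\bibitem[Xie24]{Xie24} J.~Xie, {\it Algebraic dynamics and recursive inequalities},
arXiv:2402.12678.

\end{thebibliography}

\end{document}
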